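\documentclass{amsart}
\usepackage{amsmath,amssymb}

\title[Resonant deformations of invariant complex structures]
{Resonant deformations of invariant complex structures on compact Lie groups and C-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
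\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\begin{abstract}
A left-invariant complex structure on a compact Lie group can be deformed by commuting right-invariant vector fields. We compute the cohomology of the holomorphic tangent bundle for every complex structure obtained in this way. Ishida and Kasuya treated small non-resonant deformations on simply connected semisimple groups. We remove all of these hypotheses, and our formula also holds for the corresponding deformations of any principal torus bundle over a flag manifold. We deduce a sharp vanishing theorem and criteria for homogeneity and for completeness.
\end{abstract}

\maketitle

\section{Introduction}

Bott \cite{B} showed that the tangent bundle of a flag manifold has no higher cohomology, so flag manifolds are locally rigid. By Wang \cite{Wang}, a simply connected compact homogeneous complex manifold, or C-space, is a holomorphic principal torus bundle over a flag manifold. Rigidity fails as soon as the torus is not a point. Ise \cite{Ise} and Griffiths \cite{Gr} computed the cohomology of the tangent bundles of C-spaces, Griffiths obtained deformations from commuting vector fields, and Akao \cite{Aka} described complete families for the Calabi--Eckmann manifolds. The deformed manifolds are harder to study, because in general they are not homogeneous. For Hopf manifolds and products of two spheres, the work of Haefliger \cite{Ha} and Loeb--Nicolau \cite{LN} shows that the cohomology jumps when the eigenvalues of the defining vector field satisfy resonance relations.

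Our first concern is with compact Lie groups. Let $K$ be a simply connected compact Lie group of rank $2l$, with complexified Lie algebra $\g$. The $(0,1)$-bundle of a left-invariant complex structure on $K$ (\cite{Sam,Wang}) is spanned by the negative root vectors and by $l$ elements $A_1,\dots,A_l$ of a Cartan subalgebra. Ishida and Kasuya \cite{IK} deform it by adding commuting right-invariant vector fields $X_1,\dots,X_l\in\g$ to $A_1,\dots,A_l$. Write $\Theta$ for the resulting holomorphic tangent bundle. Their main theorem \cite[Theorem 4.11]{IK} states that
\begin{equation}\label{old}
H^n(K,\Theta)\cong \Big(\bigwedge\nolimits^n\C^l\otimes\C^l\Big)\oplus H^n(\C^l,\g)
\end{equation}
if the $X_i$ are small and satisfy a non-resonance condition. By counting vector fields they conclude that such a structure, with some $X_i\ne0$, is not biholomorphic to an invariant one. They also give a resonant example in which \eqref{old} fails.

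We compute $H^*(K,\Theta)$ whenever the $A_i$ and $X_i$ define a complex structure. In terms of Lie algebra cohomology, the answer is
\begin{equation}\label{new}
H^n(K,\Theta)\cong \Big(\bigwedge\nolimits^n\C^l\otimes\C^l\Big)\oplus
\bigoplus_{w,\,\mu}H^{n-|w|}\big(\C^l,\ \g\otimes V^\mu\otimes\C_{w\cdot\mu}\big).
\end{equation}
Here $w$ runs over the Weyl group and has length $|w|$, $V^\mu$ runs over the irreducible representations of $\g$, and $w\cdot\mu$ denotes the $\rho$-shifted action. The $i$-th basis vector of $\C^l$ acts by $X_i+(w\cdot\mu)(A_i)$. Only finitely many terms are non-zero, and \eqref{old} retains just the term $w=e$, $\mu=0$.

Our main result, Theorem \ref{main}, is more general than \eqref{new}. It covers the analogous deformations of all principal torus bundles over flag manifolds, hence of all C-spaces and all compact connected Lie groups of even dimension. It gives a necessary and sufficient condition for \eqref{old}, and it has the following consequences.
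\begin{itemize}
\item Formula \eqref{old} holds for all sufficiently small deformations, with no genericity assumption (Corollary \ref{small}).
\item For simply connected $K$ there is an explicit degree above which $H^n(K,\Theta)$ always vanishes, and up to which its dimension is unbounded in the family (Theorem \ref{sharp}). For $SU(2l+1)$ this degree is $2l^2$, whereas \eqref{old} is zero for $n>l$.
\item If the fundamental group is finite, the deformed manifold is homogeneous only when all $X_i$ vanish (Corollary \ref{nonhom}).
\item We determine exactly where the family is complete, and likewise for its enlargement by resonant vector fields (Theorem \ref{complete}).
\end{itemize}

We construct the complex structures as transversals to holomorphic $\C^l$-actions, following \cite{Ha,LN}. Loeb, Manjar\'in and Nicolau \cite{LMN} applied this method to semisimple groups, with the $X_i$ in a Cartan subalgebra, and proved generic non-invariance. Sankaran and Thakur \cite{ST} applied it, with $l=1$, to products of two circle bundles over flag manifolds, and proved vanishing theorems for the structure sheaf. The use of the Peter--Weyl theorem in Section \ref{secBWB} follows \cite{IK}.

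Two further observations allow us to handle resonances. First, by Kostant's convexity theorem, a representation occurring in the cohomology of a twisted tangent bundle of the flag manifold can contribute only if its highest weight lies outside the Weyl polytope of the twist. Second, outside this polytope the connecting maps arising from Bott's theorem can be determined: either nothing cancels or everything does (Theorem \ref{flag}).

The group $SU(2)\times SU(2)$ serves as a running example. It carries non-homogeneous structures with as many holomorphic vector fields as an invariant one, and others with arbitrarily many more. Thus counting vector fields cannot prove non-invariance in general.

\section{Notations and conventions}

Let $F=G/P$ be a flag manifold, possibly a point. We take $G$ to be the universal cover of $\mathrm{Aut}^0(F)$. It is a complex semisimple group with Lie algebra $\g=H^0(F,T_F)$. For the full flag manifold of a simply connected semisimple group this recovers the group. We have $H^q(F,\cO)=H^q(F,T_F)=0$ for $q>0$ (see \cite{B} and \cite[Section 4.8]{Ak}).

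Fix a compact real form $G_c$ and subgroups $H\subset B\subset P$, where $B$ is a Borel subgroup and $H$ is the complexification of a maximal torus of $G_c$. Lie algebras are denoted by German letters, and $\h_\R=\h\cap i\g_c$. Let $\Delta$ be the root system, and choose the positive roots $\Delta^+$ so that the roots of $B$ are negative. Write $\Delta^+=\Delta_F\sqcup\Delta_L^+$, where $\Delta_F$ is the set of weights of $\g/\fp$.

Let $W$ be the Weyl group, $|w|$ the length of $w\in W$, and $\rho$ half the sum of the positive roots. Put $w\cdot\mu=w(\mu+\rho)-\rho$. Let $D$ be the set of dominant integral weights, and $V^\lambda$ the irreducible representation of highest weight $\lambda\in D$. A character $\mu$ of $P$ defines a line bundle $L_\mu=G\times^P\C_\mu$. We identify $\h_\R$ with its dual by the Killing form.

Let $S\cong(\C^*)^{2l}$ with $l\geq1$. Denote by $S_c$ its maximal compact subgroup, put $\fs_\R=i\fs_c$, and let $\Lambda\subset\fs_\R^*$ be the character lattice. We write $\re$ for the projections $\g\to i\g_c$ and $\fs\to\fs_\R$ along $\g_c$ and $\fs_c$, and $\pr\colon i\g_c\to\h_\R$ for the orthogonal projection.

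For $\mu\in\h_\R^*$, let $C(\mu)$ be the convex hull of $W\mu$, and $\mu^+$ the dominant element of $W\mu$. We write $\mu\le\mu'$ if $\mu'-\mu$ is a non-negative real combination of positive roots. We use three known facts.
\begin{enumerate}
\item[(F1)] Every point of $C(\mu)$ is $\le\mu^+$, and every dominant $\lambda\le\mu^+$ belongs to $C(\mu)$. In particular $0\in C(\mu)$. The weights of $V^\lambda$ belong to $C(\lambda)$.
\item[(F2)] (Kostant \cite{Kos2}.) For $y\in\h_\R$ we have $\pr(\Ad(G_c)y)=C(y)$.
\item[(F3)] (Dixmier \cite{Di}.) Let $N$ be a finite-dimensional module over an abelian Lie algebra $\fa$, and let $N(0)$ be the largest submodule on which $\fa$ acts nilpotently. Then $H^*(\fa,N)=H^*(\fa,N(0))$. If $N(0)\neq0$, then $H^p(\fa,N)\ne0$ for $0\le p\le\dim\fa$.
\end{enumerate}

\section{Deformations of invariant complex structures}

Fix an algebraic homomorphism $\chi\colon P\to S$, and consider the principal $S$-bundle
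\[
\pi\colon Y=G\times^PS\to F,\qquad [gp,s]=[g,\chi(p)s].
\]
The group $G\times S$ acts transitively on $Y$. Since $G_c$ is transitive on $F$, the formula $\phi([k,s])=\log|s|$, for $k\in G_c$, defines a submersion $\phi\colon Y\to\fs_\R$. The compact manifold $M=\phi^{-1}(0)$ is an orbit of $G_c\times S_c$.

\begin{defi}
Let $\fa=\C^l$ be the abelian Lie algebra. A \emph{parameter} is a homomorphism $\epsilon=(X,A)\colon\fa\to\g\oplus\fs$. Equivalently, it consists of commuting $X_1,\dots,X_l\in\g$ and arbitrary $A_1,\dots,A_l\in\fs$. It defines a holomorphic action of $\fa$ on $Y$. We call $\epsilon$ \emph{admissible} if $T_yY=T_yM+\fa y$ for every $y\in M$.
\end{defi}

For an admissible parameter the sum is direct and $\epsilon$ is injective, by dimension. We then regard $\fa$ as a subalgebra of $\g\oplus\fs$.

Each $Z\in\g\oplus\fs=(\g_c\oplus\fs_c)\otimes\C$ defines a complex vector field $Z_M$ on $M$. Let $j\colon T_\C M\to T_Y|_M$ be the complex linear extension of the inclusion. It sends $Z_M$ to the holomorphic vector field defined by $Z$, so it is surjective. Its kernel $\cD$ is the $(0,1)$-bundle of the CR structure of $M$ and has rank $\dim F$. The fibres of $M\to F$ are totally real in $Y$, so $d\pi$ identifies $\cD$ with the pull-back of $T^{0,1}F$.

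For $k\in G_c$, define a real linear map $\tau_k\colon\fa\to\fs_\R$ by
\[
\tau_k(a)=\re A(a)+\chi_*\pr\big(\Ad(k^{-1})\re X(a)\big).
\]

\begin{prop}\label{adm}
The following conditions are equivalent:
\begin{enumerate}
\item $\epsilon$ is admissible;
\item $\tau_k$ is invertible for every $k\in G_c$;
\item $\cD+\fa_M$ is the $(0,1)$-bundle of an almost complex structure on $M$.
\end{enumerate}
If they hold, the action map $\fa\times M\to Y$ is a diffeomorphism. It identifies $M$, with the structure in {\rm(3)}, with the complex manifold $M_\epsilon=Y/\fa$.
\end{prop}

\begin{proof}
At $[e,1]$, the derivative of $\phi$ along $Z\in\g$ is $\chi_*\pr\re Z$. This can be checked on each summand of $\g=\g_c\oplus\h_\R\oplus[\mathfrak b,\mathfrak b]$. Hence the derivative of $\phi$ along $a\in\fa$ at $[k,s]$ is $\tau_k(a)$, and (1) is equivalent to (2).

We have $\cD_y+\fa_{M,y}=j^{-1}(\fa y)$, and this space has complex dimension at most $\frac12\dim_\R M$. Condition (3) says that it is a real complement of $T_yM$ in $T_{\C,y}M$. This is equivalent to (1).

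Assume these conditions. For $y\in Y$, every differential of the map $a\mapsto\phi(\exp(a)y)$ is one of the $\tau_k$. Their inverses are uniformly bounded, so this map is a diffeomorphism $\fa\to\fs_\R$ by Hadamard's global inverse function theorem. Thus each orbit meets $M$ exactly once, and transversally. Finally, the $(0,1)$-bundle of $Y/\fa$ is the kernel of $T_\C M\to T_Y/\fa$, which is $\cD\oplus\fa_M$.
\end{proof}

In particular, the hypothesis on orbits made in \cite[Section 4.4]{IK} always holds. Results of this kind in special cases appear in \cite{LN,LMN,ST}.

A parameter $(0,A)$ is admissible exactly when $\re A$ is invertible. Then $M_{(0,A)}$ is a homogeneous principal bundle over $F$, whose group is the compact torus $S/\exp A(\fa)$. Every holomorphic principal torus bundle over $F$ arises in this way. Indeed, a compact torus of dimension $l$ is a quotient of $(\C^*)^{2l}$ by $\C^l$. The structure group lifts to $(\C^*)^{2l}$ because $H^2(F,\cO)=0$, and all line bundles on $F$ are of the form $L_\mu$.

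After conjugating $\epsilon$ by an element of $G_c$, we may and do assume $X(\fa)\subset\mathfrak b$. Let $x\colon\fa\to\h$ be the $\h$-component of $X$. The weights of $\fa$ on the $(G\times S)$-module $V^\lambda\otimes\C_\xi$ are the forms $\xi\circ A+\beta\circ x$, where $\beta$ is a weight of $V^\lambda$.

\begin{prop}\label{convex}
Let $(X,A)$ be admissible.
\begin{enumerate}
\item The parameter $(tX,A)$ is admissible for $0\le t\le1$. In particular, $A$ is injective and $M_\epsilon$ is a deformation of $M_{(0,A)}$.
\item If $0\ne\xi\in\fs_\R^*$ and $\beta\in C(\chi^*\xi)$, then $\xi\circ A+\beta\circ x\ne0$.
\item If $0\neq\xi\in\Lambda$ and $\lambda\in D\cap C(\chi^*\xi)$, then $H^*(\fa,V^\lambda\otimes\C_\xi)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
For $Z\in\g$ put $Q(Z)=\pr(\Ad(G_c)\re Z)$. By (F2), this set is convex and $W$-invariant, and it contains $0$. Admissibility means that
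\[
-\re A(a)\notin\chi_*Q(X(a))\qquad\text{for all }a\ne0.
\]
Since $Q(tZ)\subset Q(Z)$, we obtain (1).

The set $Q(X(a))$ contains $\pr\re X(a)=\re x(a)$. Hence it contains $C(\re x(a))=Q(x(a))$, and $(x,A)$ is admissible too. Given $\beta\in C(\chi^*\xi)$, (F2) provides $k\in G_c$ such that
\[
\beta(y)=(\chi^*\xi)\big(\pr\Ad(k^{-1})y\big)\qquad\text{for all }y\in\h_\R.
\]
The real part of $\xi\circ A+\beta\circ x$ is then $\xi\circ\tau_k$, where $\tau_k$ is formed from $(x,A)$. This is non-zero, which proves (2). Assertion (3) follows from (2), (F1) and (F3).
\end{proof}

\begin{ex}\label{group}
Let $K$ be any compact connected Lie group of rank $2l$. Take for $G$ the universal cover of $[K_\C,K_\C]$, for $S$ the maximal torus of $K_\C$ containing the image of $H$, and $P=B$. Let $\chi$ be the natural map $B\to H\to S$, and let $U^-$ be the unipotent radical of $B$.

The map $[g,s]\mapsto gsU^-$ identifies $Y$ with $K_\C/U^-$ and $M$ with $K$. The bundle $\cD$ is spanned by the left-invariant negative root vectors. The space $\fa_M$ is spanned by the fields $A_i^L+X_i^R$, where $L$ and $R$ denote left- and right-invariant extension. For $X=0$ we obtain the left-invariant structures.

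If $K$ is simply connected, then $S=H$. For small $X$ we then recover the structures of \cite[Section 3]{IK}, in their description as transversals in $G/U^-$. Our $A_i$ are called $\bar A_i$ there.
\end{ex}

\begin{ex}\label{CE}
For $K=SU(2)\times SU(2)$ we have $Y=(\C^2\setminus0)^2$ and $M=S^3\times S^3$. For an integer $N\ge1$, let $\fa$ be generated by
\[
z_1\frac{\partial}{\partial z_1}+(1+Ni)z_2\frac{\partial}{\partial z_2}
+i\Big(z_3\frac{\partial}{\partial z_3}+z_4\frac{\partial}{\partial z_4}\Big).
\]
This parameter is admissible, because $|z_1|^2+(1+Ni)|z_2|^2$ and $i$ are linearly independent over $\R$ at each point of $M$. It defines one of the structures of \cite{LN}.
\end{ex}

\section{Cohomology computation for $M_\epsilon$}

Throughout this section $\epsilon=(X,A)$ is admissible, and $\Theta$ denotes the holomorphic tangent bundle of $M_\epsilon$.

\subsection{Twisted tangent bundles of flag manifolds}

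We write $[N:V^\lambda]$ for the multiplicity of $V^\lambda$ in a $G$-module $N$. Bott's theorem \cite{B} says that $H^q(G/B,L_\mu)=V^\lambda$ if $\mu=w\cdot\lambda$ with $\lambda\in D$ and $|w|=q$, and that this group is zero otherwise.

Let $\cE=G\times^PE$ be a homogeneous vector bundle. Pulling it back to $G/B$ does not change its cohomology, and the pull-back is filtered by line bundles. Therefore
\begin{equation}\label{bott}
[H^q(F,\cE):V^\lambda]\le\sum_{|w|=q}\dim E_{w\cdot\lambda},
\end{equation}
where $E_{w\cdot\lambda}$ is a weight space. Moreover, the two sides have the same alternating sum over $q$.

The next lemma is a standard consequence of the weight inequalities used in \cite{Kos1}.

\begin{lem}\label{hull}
Let $\lambda\in D$. If $w\cdot\lambda=\mu'-\eta$ with $\mu'\in C(\mu)$ and $\eta\in\Delta^+\cup\{0\}$, then $\lambda\in C(\mu)$.
\end{lem}

\begin{proof}
If $\eta\neq0$, then $\rho-\eta$ lies on the segment from $\rho$ to $s_\eta\rho$. So $\rho-\eta\in C(\rho)$ in all cases. By (F1),
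\[
\lambda+\rho=w^{-1}\mu'+w^{-1}(\rho-\eta)\le\mu^++\rho,
\]
and hence $\lambda\in C(\mu)$.
\end{proof}

\begin{thm}\label{flag}
Let $\mu$ be a character of $P$, and let $\lambda\in D$ with $\lambda\notin C(\mu)$. Then $V^\lambda$ occurs in $H^*(F,T_F\otimes L_\mu)$ if and only if the equation
\[
\mu+\gamma=w\cdot\lambda
\]
has exactly one solution $(\gamma,w)\in\Delta_F\times W$. In that case it occurs once, in degree $|w|$, and $w^{-1}\cdot\mu\in D$.

If $P=B$, then for every $\lambda\in D\setminus C(\mu)$ and every $q$ we also have
\begin{equation}\label{tensor}
[H^q(F,T_F\otimes L_\mu):V^\lambda]=[\g\otimes H^q(F,L_\mu):V^\lambda].
\end{equation}
\end{thm}

\begin{proof}
Put $\nu=\mu+\rho$ and
\[
\Gamma=\{\gamma\in\Delta\cup\{0\}\mid\nu+\gamma\in W(\lambda+\rho)\}.
\]
Since $\lambda+\rho$ is regular, the solutions of the equation correspond bijectively to the elements of $\Gamma\cap\Delta_F$. Lemma \ref{hull} gives $\Gamma\subset\Delta^+$.

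If $\Gamma\subset\Delta_F$, then no weight of $\fp$ lies in $\Gamma$. In that case \eqref{tensor} follows from \eqref{bott} and the exact sequence
\[
0\to G\times^P\fp\to\g\otimes\cO_F\to T_F\to0.
\]
This proves the assertion about $P=B$.

For general $P$ we need the following observation:
\begin{equation}\label{levi}
\theta\in\Gamma\cap\Delta_L^+,\quad\eta\in\Delta^+,\quad\theta+\eta\in\Delta
\quad\Longrightarrow\quad(\nu,\eta)>0.
\end{equation}
Indeed, suppose $(\nu,\eta)\le0$. Then $(\mu,\theta+\eta)=(\mu,\eta)<0$. So $\mu'=\mu+\theta+\eta$ lies on the segment from $\mu$ to $s_{\theta+\eta}\mu$, and therefore in $C(\mu)$. As $\mu+\theta=\mu'-\eta$, this contradicts Lemma \ref{hull}.

\smallskip
\emph{Case 1: $\nu$ is singular.}
Choose $\eta\in\Delta^+$ with $(\nu,\eta)=0$. Since $\mu$ is orthogonal to $\Delta_L^+$, we have $\eta\in\Delta_F$. The reflection $s_\eta$ permutes $\Gamma$. It has no fixed point there, because $\lambda+\rho$ is regular.

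Suppose $\theta\in\Gamma\cap\Delta_L^+$. Then $s_\eta\theta=\theta+k\eta$ is a positive root and $k\ne0$. The root $\eta$ involves a simple root outside $\Delta_L^+$, so $k>0$. Hence $\theta+\eta$ is a root, contrary to \eqref{levi}.

Thus $\Gamma\subset\Delta_F$, and the number of solutions is even. Since $H^*(F,L_\mu)=0$, formula \eqref{tensor} shows that $V^\lambda$ does not occur.

\smallskip
\emph{Case 2: $\nu$ is regular.}
Let $\mathcal C$ be the open Weyl chamber containing $\nu$. There is at most one $\gamma_0\in\Gamma$ with $\nu+\gamma_0\in\mathcal C$.

Suppose that $\gamma\in\Gamma$ and $\nu+\gamma\notin\mathcal C$. Then some root $\delta$, simple with respect to $\mathcal C$, satisfies $k=-\langle\nu+\gamma,\delta^\vee\rangle>0$. We have
\[
\langle\gamma,\delta^\vee\rangle=-k-\langle\nu,\delta^\vee\rangle\le-k-1.
\]
So $\gamma'=\gamma+k\delta$ is a weight of $\g$ lying strictly between $\gamma$ and $s_\delta\gamma$. It belongs to $\Gamma$, because $\nu+\gamma'=s_\delta(\nu+\gamma)$. In particular $\gamma'\ne0$, and hence $\gamma\ne-\delta$.

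It follows that $\gamma$ is long, and that $\delta$ and $\gamma'$ are short, in an irreducible component of $\Delta$ with two root lengths. If $\nu+\gamma'$ were outside $\mathcal C$, the same argument would make $\gamma'$ long. Therefore $\gamma_0$ exists and equals $\gamma'$. We have shown that
\begin{equation}\label{string}
\gamma=\gamma_0-k\delta,\qquad\nu+\gamma=s_\delta(\nu+\gamma_0),\qquad\gamma_0\pm\delta\in\Delta.
\end{equation}

We claim that there is at most one such $\gamma$. Two of them would give distinct short roots $\delta_1,\delta_2$, both simple for $\mathcal C$, in the component of $\gamma_0$. That component is then not of type $G_2$, so its root strings have at most three elements. By \eqref{string}, $(\gamma_0,\delta_i)=0$. Hence
\[
(\gamma_0+\delta_1,\gamma_0+\delta_2)=|\gamma_0|^2+(\delta_1,\delta_2)>0.
\]
This makes $\delta_1-\delta_2$ a root, which is impossible for simple roots. The claim follows, and so $|\Gamma|\le2$.

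If $\Gamma\cap\Delta_F$ is empty, then $V^\lambda$ does not occur, by \eqref{bott}.

If $\Gamma\cap\Delta_F$ has two elements, then $\Gamma\subset\Delta_F$. By \eqref{tensor}, $V^\lambda$ occurs in at most one degree. By \eqref{string}, the two Weyl group elements differ by a reflection, so the alternating sum of the multiplicities is zero. Again $V^\lambda$ does not occur.

Finally, let $(\gamma,w)$ be the only solution. By \eqref{bott} and the equality of alternating sums, $V^\lambda$ occurs once, in degree $|w|$. Suppose that $\nu+\gamma\notin\mathcal C$. Then \eqref{string} holds with $\gamma_0\in\Delta_L^+$ and $\gamma\in\Delta_F$, so $\eta=-\delta$ is positive. But $\gamma_0+\eta$ is a root and $(\nu,\eta)<0$, contrary to \eqref{levi}. So $\nu$ and $w(\lambda+\rho)$ lie in the same open chamber, that is, $w^{-1}\cdot\mu\in D$.
\end{proof}

For $\mu=0$, the pairs in \eqref{string} are the familiar cancellations in types $B$, $C$, $F_4$ and $G_2$ (see \cite[Section 4.8]{Ak} and \cite[Section 4.3]{IK}).

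\subsection{A Borel--Weil--Bott theorem for all admissible parameters}\label{secBWB}

Let $\cE$ be a homogeneous vector bundle on $F$. The bundle $\pi^*\cE$ is $(G\times S)$-equivariant, so it descends to an $S$-equivariant holomorphic bundle $\cE_\epsilon$ on $M_\epsilon$. The next statement is a counterpart, for homogeneous bundles of any rank, of the line bundle computation in \cite[Section 4.2]{IK}.

\begin{thm}\label{BWB}
For $\xi\in\Lambda$, the subspace of $H^n(M_\epsilon,\cE_\epsilon)$ of $S_c$-weight $\xi$ is isomorphic to
\[
\bigoplus_{p+q=n}H^p\big(\fa,\ H^q(F,\cE\otimes L_{\chi^*\xi})\otimes\C_\xi\big).
\]
\end{thm}

\begin{proof}
Let $\cB^q=C^\infty(M,\bigwedge^q\cD^*\otimes\pi^*\cE)$, equipped with the tangential Cauchy--Riemann operator $\bar\partial_b$. This is a complex of $(G_c\times S_c)$-modules. Local holomorphic sections of $L_{\chi^*\xi}$ are the same as local holomorphic functions of weight $\xi$ on $Y$. Hence the part of $\cB^*$ of weight $\xi$ is the Dolbeault complex of $\cE\otimes L_{\chi^*\xi}$ on $F$.

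We have $T^{0,1}M_\epsilon=\cD\oplus\fa_M$. The fields in $\fa_M$ commute and preserve $\cD$. Their Lie derivatives annihilate the local holomorphic sections of $\cE_\epsilon$, since these are restrictions of $\fa$-invariant holomorphic sections on $Y$. Cartan's formula therefore identifies the Dolbeault complex of $\cE_\epsilon$ with the total complex of $\bigwedge\fa^*\otimes\cB^*$. Up to sign, its two differentials are $\bar\partial_b$ and the Lie algebra differential of $\fa\subset\g\oplus\fs$.

For an irreducible representation $V$ of $G_c\times S_c$, let $e_V$ be the projection of $\cB^*$ onto its $V$-isotypic part. It commutes with $\bar\partial_b$ and with $\g\oplus\fs$, hence with the total differential. The Fourier series of a smooth section converges in the $C^\infty$ topology. Dolbeault cohomology of a compact manifold is finite-dimensional and Hausdorff. So the $e_V$ induce orthogonal idempotents on cohomology whose sum is the identity.

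It remains to compute the cohomology of the image of each $e_V$. This image is the tensor product of the complexes $\bigwedge\fa^*\otimes V$ and $\mathrm{Hom}_{G_c\times S_c}(V,\cB^*)$. The K\"unneth formula gives the result.
\end{proof}

The proof shows that the terms with $q=0$ are represented by cochains of $\fa$ with values in holomorphic sections on $Y$.

\begin{cor}\label{O}
For every admissible $\epsilon$ we have $H^*(M_\epsilon,\cO)=\bigwedge\fa^*$, of weight zero.
\end{cor}

\begin{proof}
If $V^\lambda$ occurs in $H^*(F,L_\mu)$, then $\lambda\in C(\mu)$ by Lemma \ref{hull}. By Proposition \ref{convex}(3), only $\xi=0$ contributes.
\end{proof}

\subsection{Cohomology of the holomorphic tangent bundle}

\begin{defi}\label{res}
A \emph{resonance} of $\epsilon$ is a pair $(\xi,\lambda)\in(\Lambda\setminus\{0\})\times D$ such that
\begin{enumerate}
\item[(R1)] the equation $\chi^*\xi+\gamma=w\cdot\lambda$ has exactly one solution $(\gamma,w)\in\Delta_F\times W$;
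\item[(R2)] $\xi\circ A+\beta\circ x=0$ for some weight $\beta$ of $V^\lambda$.
\end{enumerate}
Its \emph{index} is $q(\xi,\lambda)=|w|$. We write $R(\epsilon)$ for the set of resonances.
\end{defi}

Condition (R2) says that $(V^\lambda\otimes\C_\xi)(0)\ne0$. By Proposition \ref{convex}, it implies $\lambda\notin C(\chi^*\xi)$.

\begin{thm}\label{main}
For every admissible parameter $\epsilon$, the set $R(\epsilon)$ is finite and
\begin{equation}\label{formula}
\begin{split}
H^n(M_\epsilon,\Theta)\cong{}&\Big(\bigwedge\nolimits^n\fa^*\otimes\C^l\Big)\oplus H^n(\fa,\g)\\
&\oplus\bigoplus_{(\xi,\lambda)\in R(\epsilon)}H^{n-q(\xi,\lambda)}(\fa,V^\lambda\otimes\C_\xi).
\end{split}
\end{equation}
A resonance of index $q$ contributes a non-zero space exactly in the degrees $q\le n\le q+l$. In particular, \eqref{old} holds in all degrees if and only if $R(\epsilon)=\emptyset$.

If $P=B$, and in particular for every compact connected Lie group of even dimension, we also have
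\[
H^n(M_\epsilon,\Theta)\cong\Big(\bigwedge\nolimits^n\fa^*\otimes\C^l\Big)\oplus
\bigoplus_{\substack{(\xi,w,\mu)\in\Lambda\times W\times D\\ \chi^*\xi=w\cdot\mu}}
H^{n-|w|}(\fa,\g\otimes V^\mu\otimes\C_\xi).
\]
\end{thm}

\begin{proof}
Let $\cA=T_Y/S$ be the Atiyah bundle on $F$, so that $\pi^*\cA=T_Y$. There are exact sequences
\begin{gather}
0\to\fs\otimes\cO_F\to\cA\to T_F\to0,\label{atiyah}\\
0\to\fa\otimes\cO_{M_\epsilon}\to\cA_\epsilon\to\Theta\to0.\label{euler}
\end{gather}
The second is $S$-equivariant, so we may treat each weight $\xi$ separately.

First let $\xi=0$. By \eqref{atiyah}, $H^0(F,\cA)=\g\oplus\fs$ and the higher cohomology vanishes. Apply Theorem \ref{BWB} and Corollary \ref{O}. In weight zero, the first map of \eqref{euler} induces the map
\[
H^*(\fa,\fa)\to H^*(\fa,\g\oplus\fs)
\]
given by the inclusion of coefficients. Choose a complement $\mathfrak l\cong\C^l$ of $A(\fa)$ in $\fs$. Since $A$ is injective, $\g\oplus\fs=\fa\oplus\mathfrak l\oplus\g$ as an $\fa$-module. So this map is injective, and the part of $H^*(M_\epsilon,\Theta)$ of weight zero is
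\[
H^*(\fa,(\g\oplus\fs)/\fa)\cong\Big(\bigwedge\fa^*\otimes\mathfrak l\Big)\oplus H^*(\fa,\g).
\]

Now let $\xi\ne0$. By Corollary \ref{O} and \eqref{euler}, the parts of weight $\xi$ in $H^n(M_\epsilon,\Theta)$ and $H^n(M_\epsilon,\cA_\epsilon)$ agree. By Theorem \ref{BWB}, they are the direct sum over $q$ and $\lambda$ of
\[
[H^q(F,\cA\otimes L_{\chi^*\xi}):V^\lambda]\quad\text{copies of}\quad H^{n-q}(\fa,V^\lambda\otimes\C_\xi).
\]
By (F3), only those $\lambda$ which satisfy (R2) contribute, and they lie outside $C(\chi^*\xi)$. Such a $V^\lambda$ does not occur in $H^*(F,L_{\chi^*\xi})$, by Lemma \ref{hull}. Hence \eqref{atiyah} allows us to replace $\cA$ by $T_F$ in the multiplicity. The two parts of Theorem \ref{flag} now give the two formulas.

The range of degrees follows from (F3). Since each resonance contributes and the cohomology is finite-dimensional, $R(\epsilon)$ is finite.
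\end{proof}

The resonances can be bounded explicitly. Choose norms on $\fs_\R^*$ and $\fa^*$, and put
\[
\kappa(\epsilon)=\min\{\|\xi\circ A+\beta\circ x\|\ :\ \xi\in\fs_\R^*,\ \|\xi\|=1,\ \beta\in C(\chi^*\xi)\}.
\]
This number is positive by Proposition \ref{convex}(2).

\begin{cor}\label{small}
Every resonance $(\xi,\lambda)$ satisfies
\[
\kappa(\epsilon)\|\xi\|\le\max_{\alpha\in\Delta}\|\alpha\circ x\|.
\]
Consequently, \eqref{old} holds for all parameters near an admissible parameter $(0,A)$. It also holds for all admissible parameters in which the $X_i$ are nilpotent.
\end{cor}

\begin{proof}
By (R1) and Lemma \ref{hull}, the weights of $V^\lambda$ lie in
\[
C(\chi^*\xi+\gamma)\subset C(\chi^*\xi)+C(\gamma).
\]
The inequality now follows from (R2). As $\epsilon\to(0,A)$, its right-hand side tends to $0$, while $\kappa(\epsilon)\to\kappa(0,A)>0$. Since $\Lambda$ is discrete, there are eventually no resonances. If the $X_i$ are nilpotent, then $x=0$.
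\end{proof}

Far from the invariant structures, resonances are plentiful.

\begin{lem}\label{realize}
Let $(0,A)$ be admissible and $\xi\in\Lambda$. Suppose that $y\in\h_\R$ satisfies $\beta(y)<1$ for all $\beta\in C(\chi^*\xi)$. Put $X(a)=-\xi(A(a))\,y$. Then $(X,A)$ is admissible, and $\fa$ acts trivially on the $1$-eigenspace of $y$ in $V^\lambda\otimes\C_\xi$, for every $\lambda\in D$.
\end{lem}

\begin{proof}
Put $v_k=\chi_*\pr\Ad(k^{-1})y$. The map $\tau_k$ is the composite of $\re A$ with the endomorphism $v\mapsto v-\xi(v)v_k$ of $\fs_\R$. This endomorphism has determinant $1-\xi(v_k)$, which is positive by (F2). The second assertion is immediate.
\end{proof}

If $\lambda\notin C(\chi^*\xi)$, a separating hyperplane provides such a $y$ with $\lambda(y)=1$. Hence every pair with $\xi\ne0$ which satisfies (R1) and $\lambda\notin C(\chi^*\xi)$ is a resonance of some admissible parameter.

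\begin{thm}\label{sharp}
Let $K$ be a simply connected compact Lie group of rank $2l$, and put
\[
d(K)=\max\{|w|\ :\ w\in W,\ \alpha\not\le\rho-w\rho\text{ for some }\alpha\in\Delta\}.
\]
\begin{enumerate}
\item If $n>l+d(K)$, then $H^n(M_\epsilon,\Theta)=0$ for every admissible $\epsilon$.
\item If $0\le n\le l+d(K)$ and $(0,A)$ is admissible, then $\dim H^n(M_{(X,A)},\Theta)$ is unbounded as $X$ varies with $(X,A)$ admissible.
\end{enumerate}
For $K=SU(2l+1)$ we have $l+d(K)=2l^2$.
\end{thm}

\begin{proof}
Here $S=H$ and $\chi^*\xi=\xi$. For a resonance with solution $(\gamma,w)$ we have
\[
w^{-1}\xi=\lambda+(\rho-w^{-1}\rho)-w^{-1}\gamma.
\]
Since $\lambda\notin C(\xi)$, (F1) gives $w^{-1}\gamma\not\le\rho-w^{-1}\rho$. So the index is at most $d(K)$, which proves (1).

Removing the last letter of a reduced word for $w$ decreases $\rho-w\rho$ by a positive root. Hence for each $q$ with $0\le q\le d(K)$ there are $w$ of length $q$ and a root $\alpha\not\le\rho-w\rho$. For a large integer $N$, put
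\[
\xi=w^{-1}\cdot(N\rho),\qquad\lambda=N\rho+\alpha.
\]
Then $\lambda\in D$ and $\xi^+=N\rho+\rho-w\rho$, so $\lambda\not\le\xi^+$. The point $\xi+\rho=(N+1)w^{-1}\rho$ is far from all walls. Therefore the only solution of $\xi+\gamma=u\cdot\lambda$ in $\Delta\times W$ is $(\gamma,u)=(w^{-1}\alpha,w^{-1})$. This root is positive by Lemma \ref{hull}. Thus (R1) holds, with index $q$.

Since $\lambda\not\le\xi^+$, some positive multiple $y$ of a fundamental coweight satisfies $\xi^+(y)<\lambda(y)=1$. Take $X$ as in Lemma \ref{realize}. The rank is at least two, so $\delta(y)=0$ for some simple root $\delta$. The $1$-eigenspace of $y$ in $V^\lambda$ contains the $\delta$-string through $\lambda$. Its dimension is therefore at least $\langle\lambda,\delta^\vee\rangle+1\ge N-2$. By Theorem \ref{main}, $\dim H^n\ge N-2$ for $q\le n\le q+l$. This proves (2).

In type $A$, the highest root is the sum of the simple roots. A simple root occurs in $\rho-w\rho$ exactly when its reflection occurs in a reduced word for $w$. So $d(SU(2l+1))$ is the maximal length of an element of a proper standard parabolic subgroup of $W$, which is $l(2l-1)$.
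\end{proof}

\begin{ex}\label{CE2}
We return to Example \ref{CE}, and write weights as pairs of integers. Up to a common sign, the eigenvalues of the generator of $\fa$ on $V^{(a,b)}\otimes\C_{(m,n)}$ are
\[
m\Big(1+\frac{Ni}2\Big)+ni+\frac{rNi}2,\qquad r=-a,-a+2,\dots,a,
\]
each with multiplicity $b+1$. Condition (R2) forces $m=0$ and $2n=-rN\ne0$. Condition (R1) then forces $\gamma=(2,0)$ and $a=2$.

So there is a resonance $((0,N),(2,N))$ of index $0$. For $N\ge2$ there is also a resonance $((0,-N),(2,N-2))$ of index $1$. There are no others. Since $X_1$ is semisimple and its centralizer has dimension $4$, we obtain
\[
\big(h^0(\Theta),h^1(\Theta),h^2(\Theta),h^3(\Theta)\big)=(N+6,\ 2N+5,\ N-1,\ 0).
\]
For $N=1$ these are the numbers $(7,7,0,0)$ of a left-invariant structure.
\end{ex}

\subsection{The Lie algebra of holomorphic vector fields and homogeneity}

Let $\g^X$ be the centralizer of $X_1,\dots,X_l$ in $\g$. By the homotopy sequence of $M\to F$, the group $\pi_1(M)$ is finite if and only if $\chi^*$ is injective on $\Lambda$.

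\begin{thm}\label{fields}
If $\pi_1(M)$ is finite, there is an isomorphism of Lie algebras
\[
H^0(M_\epsilon,\Theta)\cong(\C^l\oplus\g^X)\ltimes\fn,\qquad
\fn=\bigoplus_{\substack{(\xi,\lambda)\in R(\epsilon)\\ q(\xi,\lambda)=0}}(V^\lambda\otimes\C_\xi)^{\fa},
\]
where $\fn$ is a nilpotent ideal. In particular, $\mathrm{Aut}^0(M_\epsilon)$ is induced by the centralizer of $\fa$ in $G\times S$ if and only if there is no resonance of index $0$.
\end{thm}

\begin{proof}
The weights of $S_c$ grade the Lie algebra $H^0(M_\epsilon,\Theta)$. By the proof of Theorem \ref{main}, the part of weight zero is $(\g^X\oplus\fs)/\fa\cong\mathfrak l\oplus\g^X$, and the sum of the other parts is $\fn$.

For a resonance of index $0$, the weight $\chi^*\xi$ is dominant by Theorem \ref{flag}. It is non-zero because $\chi^*$ is injective. So the linear function $\xi\mapsto(\chi^*\xi,\rho)$ is positive on the finitely many weights of $\fn$. It follows that $\fn$ is a nilpotent ideal.
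\end{proof}

\begin{cor}\label{nonhom}
If $\pi_1(M)$ is finite, then $M_\epsilon$ is homogeneous if and only if $X=0$. In particular, on a compact semisimple Lie group, no admissible parameter with $X\ne0$ gives a manifold biholomorphic to a left- or right-invariant structure.
\end{cor}

\begin{proof}
We have seen that $M_{(0,A)}$ is homogeneous. Conversely, suppose that $M_\epsilon$ is homogeneous. Montgomery's theorem \cite{Mo} says that a connected Lie group acting transitively on a compact manifold with finite fundamental group contains a transitive compact connected subgroup. The commutator subgroup of the latter is transitive too, since otherwise $M$ would fibre over a torus of positive dimension. So some semisimple subalgebra of $H^0(M_\epsilon,\Theta)$ spans $\Theta$ at every point.

By Theorem \ref{fields}, $\C^l\oplus\fn$ is a solvable ideal with complement $\g^X$. The Levi--Malcev theorem conjugates the semisimple subalgebra into $\g^X$. Hence $\g^X+\fa$ spans $T_Y$. Since $\g^X$ contains the $X_i$, it spans $T_F$.

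The connected group with Lie algebra $\g^X$ is therefore transitive on $F$, and it preserves the zero set of each $X_i$. This zero set is not empty, because $X_i\in\mathfrak b$. Thus $X_i=0$.
\end{proof}

\begin{rem}
The hypothesis on $\pi_1$ cannot be omitted. For $K=SU(2)\times S^1$ we have $Y=(\C^2\setminus0)\times\C^*$. The field $z_1\partial_{z_1}+(1+i)z_2\partial_{z_2}+iz_3\partial_{z_3}$ defines an admissible parameter with $X\ne0$. The quotient is the homogeneous Hopf surface defined by $z\mapsto e^{2\pi}z$.
\end{rem}

\subsection{Complete families}

Let $\fr$ be the space of $S$-finite holomorphic vector fields on $Y$ on which $\fa$ acts nilpotently:
\[
\fr=\bigoplus_{\xi\in\Lambda}\big(H^0(F,\cA\otimes L_{\chi^*\xi})\otimes\C_\xi\big)(0).
\]
It is a Lie algebra containing $\fa$, and it generalizes the algebras of resonant vector fields in \cite{Ha,LN}. By the proof of Theorem \ref{main}, its non-zero weights come from the resonances of index $0$. In particular it is finite-dimensional.

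Let $\fe$ be either $\g\oplus\fs$ or $\fr$. Let $\cK(\fe)$ be the germ at $\fa$ of the complex space of $l$-dimensional subalgebras of $\fe$. These subalgebras define foliations transverse to $M$, and hence a family of deformations of $M_\epsilon$. The subalgebras in $\cK(\g\oplus\fs)$ inject into $\fs$, so they are abelian and give manifolds $M_{\epsilon'}$. We call a family \emph{complete} if it induces every deformation over a germ of a complex space, reduced or not.

\begin{thm}\label{complete}
\leavevmode
\begin{enumerate}
\item The family over $\cK(\g\oplus\fs)$ is complete if and only if $\epsilon$ has no resonance of index $0$ or $1$.
\item The family over $\cK(\fr)$ is complete if and only if $\epsilon$ has no resonance of index $1$.
\end{enumerate}
\end{thm}

\begin{proof}
The proof of Theorem \ref{BWB} and the sequence \eqref{euler} give a map of complexes
\[
\iota\colon\bigwedge\fa^*\otimes\fe/\fa\to A^{0,*}(M_\epsilon,\Theta).
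\]
By the proof of Theorem \ref{main}, it is injective on cohomology. For $\fe=\g\oplus\fs$ its image is the part of weight zero. For $\fe=\fr$ its image consists of this part together with the terms of index $0$ in \eqref{formula}. So in both cases the stated condition says that $H^1(\iota)$ is surjective.

We compare the deformations of the subalgebra $\fa$ (cf.\ \cite{Ri}) with those of $M_\epsilon$. Choose a linear complement $\mathfrak m$ of $\fa$ in $\fe$. For small $u\in\fa^*\otimes\mathfrak m$, let $\fa_u$ be the graph of $u$, and put
\[
f(u)(a,b)=[a+ua,\,b+ub]\ \in\ \fe/\fa_u\cong\mathfrak m\cong\fe/\fa.
\]
Then $\cK(\fe)$ is defined by $f=0$, and the linear part of $f$ is the Lie algebra differential.

The bundle $j^{-1}(\fa_u)\subset T_\C M$ is the graph of a form $\varphi(u)\in A^{0,1}(M_\epsilon,\Theta)$. This form is holomorphic in $u$, with linear part $\iota(u)$. Thus the Kodaira--Spencer map of the family has the same image as $H^1(\iota)$, and the condition is necessary.

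The bundle $j^{-1}(\fa_u)$ is the common kernel of the pull-backs to $M$ of the local holomorphic $1$-forms annihilating $\fa_u$. Pull-back commutes with $d$, so its Frobenius tensor is the pull-back of that of $\fa_u$. This gives an identity
\begin{equation}\label{MC}
\bar\partial\varphi(u)+\tfrac12[\varphi(u),\varphi(u)]=\iota_u(f(u)),
\end{equation}
where $\iota_u$ is a linear map depending holomorphically on $u$, and $\iota_0=\iota$.

Assume that $H^1(\iota)$ is surjective. Let $R'\to R$ be a small extension of local Artin algebras, with kernel $I$. Let $u$ be an $R$-point of $\cK(\fe)$, and suppose we are given an extension to $R'$ of the deformation $\varphi(u)$. Choose any lift $u'$ of $u$ with coefficients in $R'$. By the Jacobi identity, $f(u')$ is a $2$-cocycle with coefficients in $I$.

By \eqref{MC}, the class of $\iota(f(u'))$ is the obstruction to extending $\varphi(u)$, so it vanishes. Since $H^2(\iota)$ is injective, we can modify $u'$ so that $f(u')=0$. The extension $\varphi(u')$ then differs from the given one by an element of $H^1(M_\epsilon,\Theta)\otimes I$. Since $H^1(\iota)$ is surjective, this difference is removed by adding a cocycle to $u'$.

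The family is therefore formally complete. A formally complete family of compact complex manifolds is complete, by Wavrik's theorem \cite{Wa}.
\end{proof}

By Corollary \ref{small}, part (1) applies at $X=0$. Hence every sufficiently small deformation of a principal torus bundle over a flag manifold is one of the $M_\epsilon$, and it satisfies \eqref{old}. For simply connected groups, this description of the small deformations is stated in \cite[Section 3]{IK}.

When there is a resonance of index $1$, as in Example \ref{CE2} with $N\geq2$, Theorem \ref{main} gives the tangent and obstruction spaces. We do not determine the Kuranishi space itself in that case; for $S^3\times S^3$ compare \cite[Section 1.5]{Ma}.

\end{document}
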